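\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gah}{\widehat{\mathbb G_a}}
\newcommand{\Wh}{\widehat W}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\RG}{R\Gamma}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
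\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\cd}{cd}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=\textup{(\alph*)}}

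\begin{document}

\title{Poitou--Tate without restrictions on the dimension or the reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poitou--Tate sequence with an arbitrary ramification set is known for commutative finite flat group schemes. We extend it to every commutative flat separated group scheme of finite type over a ring of $\Sigma$-integers of a global field. The group need not be affine or smooth, and its closed fibers are arbitrary. With finite coefficients the sequence holds unconditionally. In its classical form it holds for all affine groups, and in general whenever the Tate--Shafarevich group of the abelian quotient is finite. The main new ingredient is a duality theorem for all such group schemes over the ring of integers of a local field.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[Poitou--Tate for finite groups and for affine groups]
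Let $K$ be a global field and $\Sigma$ a set of places that contains the archimedean ones. Let $X=S-\Sigma$ be the Dedekind scheme whose closed points are the places outside $\Sigma$, and let $\Ad$ be the restricted product of the $K_v$ for $v\in\Sigma$. \v{C}esnavi\v{c}ius \cite[Thm.~5.1]{Ces15} established the Poitou--Tate sequence for every commutative \emph{finite} flat $X$-group scheme $G$. It relates the fppf cohomology of $G$ over $X$ and over $\Ad$ to the cohomology of the Cartier dual over $X$. Building on this, Rosengarten \cite{Ros23} treated \emph{affine} commutative groups of any dimension in the case $X=\Spec K$.

For other $X$, duality theorems in positive dimension concern special classes of groups: tori, abelian schemes, and $1$-motives \cite{Mil06,HS05,GA09,DH20}, or N\'eron models of abelian varieties \cite{Mil06,Suz20}. The difficulty in general lies at the places outside $\Sigma$. As Rosengarten points out in \cite[\S1.2]{Ros23}, flat groups over a discrete valuation ring lack a good structure theory, and accordingly his integral local results exclude finitely many places. We will prove the sequence for every $\Sigma$, with no condition on the dimension or on the fibers of $G$.
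\end{pp}

\begin{pp}[Poitou--Tate for an arbitrary $G$]\label{intro-main}
Let $G$ be a commutative flat separated $X$-group scheme of finite type, and define its dual by
\[
G^D:=\tau_{\le1}R\sHom(G,\Gm).
\]
For a finite $G$ this is the Cartier dual, and for an abelian scheme it is the dual abelian scheme placed in degree $1$. For an affine $G$ we show that $G^D$ may be replaced everywhere below by the character sheaf $\widehat G:=\sHom(G,\Gm)$, which is the dual used in \cite{Ros23}.

Our main result (Theorems \ref{AV} and \ref{PT-n}) has no further hypotheses. For every $n\ge1$, and for both $(M,N)=(G,G^D)$ and $(M,N)=(G^D,G)$, it gives a canonical long exact sequence
\begin{equation}\label{star-n}\tag{$\star$}
\cdots\to H^i(X,M/n)\to H^i(\Ad,M/n)\to H^{1-i}(X,N/n)^*\to H^{i+1}(X,M/n)\to\cdots,
\end{equation}
where $(-)/n$ is the cone of multiplication by $n$ and $(-)^*=\Hom(-,\Q/\Z)$.

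From it we deduce a sequence of the classical shape. Suppose here that $\Sigma$ contains a finite place (Theorem \ref{PT} only needs $\Sigma\ne\emptyset$). If $G$ is affine or, more generally, if the largest abelian variety quotient of $G_K$ has a finite Tate--Shafarevich group, then
\begin{equation}\label{star}\tag{$\bigstar$}
\begin{array}{ccccccl}
 & 0 &\to& H^{-1}(\Ad,G)&\to& H^3(X,G^D)^* & \\[3pt]
\to& H^0(X,G)^\wedge&\to& H^0(\Ad,G)^\wedge&\to& H^2(X,G^D)^* & \\[3pt]
\to& H^1(X,G)&\to& H^1(\Ad,G)&\to& H^1(X,G^D)^* & \\[3pt]
\to& H^2(X,G)&\to& H^2(\Ad,G)&\to& H^0(X,G^D)^* &\to 0
\end{array}
\end{equation}
is exact. Here $A^\wedge=\varprojlim_n A/nA$, and we use Tate cohomology at the archimedean places, so that $H^{-1}(\Ad,G)$ vanishes unless $K$ has a real place.
\end{pp}

\begin{pp}[Duality at every finite place]
The key to \eqref{star-n} is local. For a commutative flat separated group scheme $G$ of finite type over the ring of integers $\fo$ of a nonarchimedean local field, Theorem \ref{local} shows that cup product identifies
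\[
H^i(\fo,G)\cong H^{3-i}_\fm(\fo,G^D)^*\qquad\text{for all }i,
\]
where $H_\fm$ is cohomology with supports in the closed point. Consequently, the integral classes of $G^D$ are exactly the classes that annihilate the integral classes of $G$. For affine $G$, this was obtained in \cite{Ros23} at all but finitely many places of a global field.
\end{pp}

\begin{rem}
For finite $G$ we recover the exact sequence of \cite[Thm.~5.1]{Ces15}, with connecting maps that involve no choices. We do not discuss topologies on its terms. The finiteness hypothesis in \eqref{star} is unavoidable: for an abelian scheme, the exactness of \eqref{star} implies it (Remark \ref{necessary}).
\end{rem}

\begin{pp}[An overview of the proof and of the paper]
As in \cite{GA09} and \cite{Ces15}, we deduce Poitou--Tate from a duality of Artin--Verdier type. We take the local and global dualities for finite flat groups as known.

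In \S\ref{s-dev} we give a substitute for a structure theory over $\fo$. It uses the sequences of dilatations of Waterhouse and Weisfeiler \cite{WW80} to reduce cohomological statements modulo $n$ to quasi-finite groups and $\Ga$. To apply it we need $G\mapsto G^D$ to be sufficiently exact. This is delicate because $\sExt^1(\Ga,\Gm)\ne0$ in characteristic $0$, by an example of Gabber (see \cite[Ch.~2]{Ros23}). In \S\ref{s-exact} we show that the obstructions vanish on quasi-finite flat schemes, which suffices for cohomology.

In \S\ref{s-Ga} we compute the cohomology of $\Gah$. The idea of comparing it with the Brauer group of the affine line is from \cite{Ros23}, where it is used over fields. In mixed characteristic we combine it with a theorem of Bright and Newton \cite{BN23}. Local duality follows in \S\ref{s-local}, global duality in \S\ref{s-AV}, and the sequences \eqref{star-n} and \eqref{star} in \S\ref{s-PT}.
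\end{pp}

\begin{pp}[Notation]
As in \cite{Ces15}, $S$ is the spectrum of the ring of integers of $K$, or the smooth proper curve with function field $K$. Thus $X=\varprojlim U$, the limit over the nonempty opens $U\subset S$ with $S\setminus U\subset\Sigma$. The places $v\notin U$ include the archimedean ones, and $\cO_v\subset K_v$ are the completions.

We let $\fo$ be an excellent Henselian discrete valuation ring with fraction field $F$, uniformizer $\pi$, and finite residue field $k$ of characteristic $p$. We write $j$ and $\iota$ for the inclusions of its generic and closed points, and $\fo'$ for its integral closure in a finite extension $F'/F$.
\end{pp}

\begin{pp}[Conventions]\label{conv}
Over a field or a Dedekind scheme $T$, a \emph{$T$-group} is a commutative flat separated group scheme of finite type. The closure of a closed subgroup of the generic fiber is a $T$-group, and so is the quotient by it \cite[4.C]{Ana73}. A homomorphism of $T$-groups that is affine on generic fibers is affine \cite[2.3.1--2.3.2]{Ana73}. A \emph{model map} is a homomorphism that is an isomorphism on generic fibers.

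Sheaves and cohomology are taken on the big fppf site, and we identify fppf with \'etale cohomology for smooth coefficients. Derived categories are regarded as stable $\infty$-categories, so cones are functorial. We set $\cE(G):=\sExt^1(G,\Gm)$. Thus $G^D$ has the cohomology sheaves $\widehat G$ and $\cE(G)$, and $H^i(T,G^D)=\Ext^i_T(G,\Gm)$ for $i\le1$. If $G$ is finite or is a torus, then $\cE(G)=0$ \cite[VIII, 3.3.1]{SGA7}. Since $G$ is of finite presentation, these sheaves and their cohomology commute with filtered direct limits of rings. The dual $(-)^*$ involves no continuity condition. A complex $C$ is \emph{uniquely divisible} if its cohomology groups are $\Q$-vector spaces, that is, if $C/\ell=0$ for every prime $\ell$.
\end{pp}

\section{D\'evissage of flat groups over a discrete valuation ring}\label{s-dev}

This section leads up to Proposition \ref{devissage}, which reduces our local statements to three basic cases. We start with the generic fiber.

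\begin{lemma}\label{field}
A group $G$ over a field has a subgroup $L$ that is an iterated extension of finite groups and copies of $\Ga$ such that $G/L$ is semiabelian. In positive characteristic one may take $L=G[e]$ for some $e>0$, so that $eG$ is semiabelian.
\end{lemma}

\begin{proof}
Over an algebraic closure, $G^0_\red$ is an extension of a semiabelian variety by a connected unipotent group $V$. In characteristic $0$, the group $V$ descends to a vector group, and we let $L$ be the preimage of $(G/V)[e]$, where $e$ is the order of $\pi_0(G)$. In positive characteristic, $V$ and $G/G^0_\red$ have finite exponent, so some $eG$ is semiabelian. The affine group $G[e]$ is an extension of a unipotent group by a finite group, and unipotent groups are iterated extensions of subgroups of $\Ga$ \cite[XVII, 7.2.1 and 3.5]{SGA3}.
\end{proof}

By taking closures, every group over a Dedekind scheme acquires a \emph{standard filtration}. Its last quotient has a semiabelian generic fiber, and the other graded pieces are quasi-finite or are models of $\Ga$. In particular, the latter are affine.

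\begin{pp}[Dilatations]\label{dil}
The dilatation of an $\fo$-group $G'$ along a closed subgroup $H\subset G'_k$ is the $\fo$-group whose points in a flat $\fo$-scheme are the points of $G'$ that reduce into $H$ \cite[\S3.2]{BLR90}. A model map $G\to G'$ has a \emph{canonical sequence}: set $G_0:=G'$, let $H_i$ be the image of $G_k\to(G_i)_k$, and let $G_{i+1}$ be the dilatation of $G_i$ along $H_i$. As in \cite[Thm.~1.4]{WW80}, we have $G=G_i$ for large $i$. Indeed, $G\to G'$ is affine. Over an affine open of $G'$, the coordinate rings satisfy $A_i\subset A\subset A_i[1/\pi]$ and $A_{i+1}=A_i[\pi^{-1}(A_i\cap\pi A)]$. So $A=\bigcup A_i$, and $A$ is finitely generated.

We call $G\to G'$ \emph{elementary} if it is the dilatation along the kernel of a faithfully flat homomorphism $f\colon G'_k\to\Ga$. In this case, let $\widetilde G$ be the dilatation of $G'\times\Ga$ along the graph of $f$. Over an affine open of $G'$, lift $f$ to a function $\tilde f$. There $\widetilde G$ is the affine line with coordinate $z$, where the coordinate of $\Ga$ is $y=\tilde f+\pi z$. The map $y\colon\widetilde G\to\Ga$ is faithfully flat because it is so on both fibers. Its kernel is therefore flat, and it has the universal property of $G$. We obtain exact sequences
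\begin{equation}\label{two}
0\to\Ga\to\widetilde G\to G'\to0\qquad\text{and}\qquad 0\to G\to\widetilde G\xrightarrow{y}\Ga\to0 .
\end{equation}
The composite $G\to\widetilde G\to G'$ is the given map, and the composite $\Ga\to\widetilde G\to\Ga$ is $\pi$. Moreover, $G_k$ is an extension of $\Ker f$ by $\Ga$.
\end{pp}

We say that a homomorphism $u\colon G\to G'$ of $\fo$-groups is a \emph{good isogeny} if $u_F$ is faithfully flat with finite kernel and $\Coker(u_k)$ is smooth, connected, and unipotent. Since $k$ is perfect, this cokernel is then split, that is, an iterated extension of copies of $\Ga$.

\begin{lemma}\label{factor}
A good isogeny is the quotient by a quasi-finite $\fo$-group followed by finitely many elementary maps.
\end{lemma}

\begin{proof}
After dividing by the closure of $\Ker u_F$, we may assume that $u$ is a model map.

Let $q\colon G'_k\to Q$ be faithfully flat with $Q$ split unipotent. We claim that the dilatation along $\Ker q$ is a composite of elementary maps, and that its special fiber is an extension of $\Ker q$ by a split unipotent group. Choose a quotient $Q\to\Ga$ with split kernel $Q'$, and let $G''\to G'$ be the resulting elementary map. By \S\ref{dil}, the map $G''_k\to Q'$ is faithfully flat, and its kernel is an extension of $\Ker q$ by $\Ga$. The dilatation of $G''$ along this kernel is the dilatation of $G'$ along $\Ker q$, so the claim follows by induction on $\dim Q$.

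In the canonical sequence of $u$, set $Q_i:=(G_i)_k/H_i$. If $Q_i$ is split unipotent, then by the claim so is the kernel of $(G_{i+1})_k\to H_i$. This kernel surjects onto $Q_{i+1}$ because $H_{i+1}$ surjects onto $H_i$. Hence all the $Q_i$ are split unipotent, and the claim applies to every step.
\end{proof}

\begin{lemma}\label{smoothen}
Let $G$ be an $\fo$-group with $G_F$ smooth and connected. There are a smooth $\fo$-group $G^\circ$ with connected fibers, a model map $G^\circ\to G$, and a homomorphism $u\colon G\to G^\circ$ such that both composites are multiplication by some $m>0$. If $G_F$ is semiabelian, then $u$ is a good isogeny, and so is multiplication by any $n>0$ on $G^\circ$.
\end{lemma}

\begin{proof}
Group smoothening \cite[7.1/5]{BLR90} gives a model map $G^{\mathrm{sm}}\to G$ from a smooth group that is bijective on $\fo^\sh$-points. Let $(G_i,H_i)$ be its canonical sequence. For $n$ prime to $p$, multiplication by $n$ on $G_i$ is \'etale because it is so on the fibers. The $n$-torsion points of $G_i(\overline k)$ therefore lift to $G_i(\fo^\sh)=G^{\mathrm{sm}}(\fo^\sh)$, so they lie in $H_i$. Such points are dense in any semiabelian subgroup, so Lemma \ref{field} gives an $e_i>0$ with $e_i(G_i)_k\subset H_i$. Then $e_i\colon G_i\to G_i$ factors through $G_{i+1}$. It follows that some $m\colon G\to G$ factors through the identity component $G^\circ$ of $G^{\mathrm{sm}}$. The cokernels in the last assertion are smooth, connected, and of finite exponent, hence unipotent.
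\end{proof}

\begin{pp}[Quasi-finite groups and admissible sequences]\label{qfin}
For a finite \'etale $F$-group $N$, its extension by zero $j_!N$ is an \'etale $\fo$-group. The finite part of a quasi-finite $\fo$-group is an open and closed subgroup that contains the special fiber. So every quasi-finite $\fo$-group is an extension of some $j_!N$ by a finite flat group.

We call a short exact sequence of $\fo$-groups \emph{admissible} if its kernel is affine, or if its quotient is $\Ga$ and it splits after pullback along $\pi\colon\Ga\to\Ga$. Both sequences in \eqref{two} are admissible.
\end{pp}

\begin{prop}\label{devissage}
Let $\Phi$ be an additive functor, covariant or contravariant, from $\fo$-groups to $D(\Z)$ that takes admissible sequences to distinguished triangles. Suppose that $\Phi(G)$ is uniquely divisible when $G$ is finite, when $G=j_!N$, and when $G=\Ga$. Then it is uniquely divisible for every $G$.
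\end{prop}

\begin{proof}
Fix a prime $\ell$ and set $\Psi:=\Phi/\ell$. By \S\ref{qfin}, $\Psi$ kills quasi-finite groups. By \eqref{two}, it inverts elementary maps. By Lemma \ref{factor}, it therefore inverts good isogenies. On a model of $\Ga$, a suitable multiple of the coordinate defines a good isogeny to $\Ga$, so $\Psi$ kills these models. The standard filtration now reduces us to a semiabelian $G_F$. In this case Lemma \ref{smoothen} shows that $\Psi(G)\cong\Psi(G^\circ)$ and that $\ell$ acts invertibly on $\Psi(G^\circ)$. Since $\ell$ also acts nilpotently, $\Psi(G)=0$.
\end{proof}

\section{Exactness of the dual}\label{s-exact}

We prove in Theorem \ref{exact} that, as far as cohomology is concerned, $G\mapsto G^D$ is exact on admissible sequences and $G^D=\widehat G$ for affine $G$. In this section and the next, $T$ is the spectrum of a field, $\Spec\fo$, or a nonempty open of $S$.

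\begin{pp}[Quasi-finite test schemes]\label{qf}
Let $T_\qf$ be the category of quasi-finite flat $T$-schemes. Every fppf cover of an object of $T_\qf$ has a refinement in $T_\qf$ \cite[17.16.2]{EGAIV}. So restriction of sheaves to $T_\qf$ is exact. By the \v{C}ech spectral sequence and induction on the degree, a sheaf that vanishes on $T_\qf$ has no cohomology on any object of $T_\qf$.

Our sheaves commute with filtered direct limits, so their vanishing on $T_\qf$ may be checked on Henselian local rings. These are finite algebras over a field or finite flat algebras over some $\fo$. For such an algebra $R$, finite flat covers are cofinal among fppf covers.

We call a class over $R$ \emph{negligible} if a finite syntomic faithfully flat extension of $R$ kills it. Such covers lift along nilpotent thickenings of finite products of Henselian local rings: their local factors are relative global complete intersections, and one lifts the equations.
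\end{pp}

For $r\ge1$, let $B_r(\fo')\subset(\fo')^r$ be the subring of tuples whose entries all have the same image in the residue field. The following criterion uses in an essential way that the residue characteristic is positive.

\begin{lemma}\label{criterion}
Let $\Phi$ be a functor from finite flat $\fo$-algebras to abelian groups that commutes with finite products. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the elements of $\Ker(\Phi(R)\to\Phi(R/I))$ are negligible whenever $I^2=0$ and $R/I$ is $\fo$-flat;
\item $\varinjlim_{\fo'}\Phi(B_r(\fo'))=0$ for every $r$.
\end{enumerate}
Then every $\xi\in\Phi(R)$ is negligible. The same holds for finite algebras over a field $F$, with \textup{(ii)} replaced by $\varinjlim_{F'}\Phi(F')=0$.
\end{lemma}

\begin{proof}
First, if $J\subset R$ is nilpotent, $R/J$ is flat, and $\xi|_{R/J}$ is negligible, then so is $\xi$. Indeed, let $J^n=0$ with $n\ge2$, and set $I:=R\cap J_F^{n-1}$. By induction on $n$, a finite syntomic cover of $R/I$ kills $\xi$. We lift this cover to $R$ and apply (i). This settles the case of a field. Over $\fo$, it remains to find a finite syntomic cover $R'$ of $R$ such that $\xi$ vanishes on $R'_\red$.

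The extensions $\fo'/\fo$ are finite syntomic. After such a base change and passage to a local factor, $R_\red$ is an $\fo'$-subalgebra of finite index in $B:=B_r(\fo')$. By (ii), we may also assume that $\xi|_B=0$. As an $\fo'$-algebra, $B$ is generated by the elements $b=\varpi e_i$, where $\varpi$ is a uniformizer and the $e_i$ are the standard idempotents of $(\fo')^r$. The coefficients $\binom{p^s}{t}(-b)^t$ tend to $0$ as $s\to\infty$, uniformly in $t\ge1$. So $(Y-b)^{p^s}\in R_\red[Y]$ for large $s$. Lift these polynomials to monic polynomials over $R$, and let $R'$ be obtained by adjoining a root of each. In $(R'_F)_\red$, the root attached to $b$ equals $b$. Thus $R\to R'_\red$ factors through $B$.
\end{proof}

\begin{pp}[Formal Witt vectors]\label{witt}
Let $\Lambda(R)$ be the group of units of $R[x]$ with constant term $1$. For a $\Z_{(p)}$-algebra $R$, let $\Wh(R)$ be the group of $p$-typical Witt vectors whose components are nilpotent and almost all zero. It carries the operators $\sF$ and $\sV$, with $\sF\sV=p$. In terms of ghost components, the Artin--Hasse exponential is $E(a,x)=\exp(\sum_i w_i(a)x^{p^i}/p^i)$. It gives the usual decomposition
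\[
\textstyle\bigoplus_{p\nmid m}\Wh\xrightarrow{\ \sim\ }\Lambda,\qquad (a^{(m)})_m\mapsto\prod_m E(a^{(m)},x^m).
\]
On each summand, the norm along $x\mapsto x^p$ acts as $\sF$ and the pullback acts as $\sV$. The map $a\mapsto E(a,x)$ identifies $\Ker\sF$ with $\Gah$ \cite{SS97}. Concretely, if $R$ is torsion free, then the characters of $\Ga$ are the $\exp(ax)$ with $a$ nilpotent and all $a^i/i!\in R$. If $pR=0$, then they are the finite products of the $\exp_p(ax^{p^i})$ with $a^p=0$, where $\exp_p(t):=\sum_{i<p}t^i/i!$.

We set $C_n(x,y):=((x+y)^{p^n}-x^{p^n}-y^{p^n})/p$ for $n\ge1$. By Lazard's lemma \cite[Lemme~3]{Laz55}, these cocycles generate the $R$-module $\Ext^1_R(\Ga,\Ga)$.
\end{pp}

\begin{lemma}\label{Fsurj}
Let $R$ be a $\Z_{(p)}$-algebra and $\epsilon\in R$ an element with $\epsilon^2=0$. Over a finite syntomic cover of $R$, the vector $\sV^{n-1}[\epsilon]$ lies in $\sF(\Wh)$ and the cocycle $1+\epsilon C_n$ is a coboundary. If $T$ is a $\Z_{(p)}$-scheme, then on $T_\qf$ we have the exact sequence
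\begin{equation}\label{Wres}
0\to\Gah\to\Wh\xrightarrow{\sF}\Wh\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim we may take $R=\Z_{(p)}[\epsilon]/(\epsilon^2)$. Set $a=(a_0,\dots,a_{n-1},0,\dots)$ and give $a_i$ the degree $p^i$. Then $(\sF a)_i$ is homogeneous of degree $p^{i+1}$ and is congruent to $a_i^p$ modulo $p$. The first $n$ components of $\sF a$ thus define a map $\Af^n\to\Af^n$ over $\Z_{(p)}$ that is finite, by Nakayama's lemma in each degree. It is therefore syntomic, of degree $p^n$. Let $R'/R$ be its pullback along $(0,\dots,0,\epsilon)$, graded with $\deg\epsilon=p^n$.

In $R'$ we have $w_i(a)=0$ for $0<i<n$ and $w_n(a)=p^{n-1}\epsilon$. Hence $a_0$ generates $R'_\Q$, and by counting dimensions $R'_\Q=\Q[a_0]/(a_0^{2p^n})$. Since $R'$ is torsion free, it vanishes in degrees $\ge2p^n$. So $a\in\Wh(R')$ and $\sF a=\sV^{n-1}[\epsilon]$. Moreover, $E(a,x)=\exp(a_0x+\epsilon x^{p^n}/p)$ has the coboundary $1+\epsilon C_n$.

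For \eqref{Wres}, let $R$ be as in \S\ref{qf} and let $b=\sum\sV^i[b_i]\in\Wh(R)$ have its components in a nilpotent ideal $I$. We solve $\sF a=b$ over a finite syntomic cover of $R/I^2$, and lift both the cover and $a$. This replaces $I$ by $I^2$, and we iterate.
\end{proof}

\begin{prop}\label{extGa}
Let $R$ be a finite flat $\fo$-algebra.
\begin{enumerate}
\item Every class in $\Ext^1_R(\Ga,\Gm)$ is negligible. This also holds for $R$ finite over a field.
\item Every class in $\Ext^2_R(\Ga,\Gm)$ that is killed by pullback along $\pi\colon\Ga\to\Ga$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the cone of $\pi\colon\Ga\to\Ga$ and set $U_R:=\Res_{R/\fo}\Gm$. Since $\Gm$ has no higher direct images along finite maps,
\[
\Phi^1(R):=\Ext^1_R(\Ga,\Gm)=\Ext^1_\fo(\Ga,U_R),\qquad \Phi^2(R):=\Ext^2_R(C,\Gm)=\Ext^2_\fo(C,U_R).
\]
It suffices to check the hypotheses of Lemma \ref{criterion} for $\Phi^1$ and $\Phi^2$. The Breen--Deligne resolution \cite[Appendix to Lecture~IV]{Sch26} computes $\Ext^*(\Ga,-)$ from the cohomology of the affine spaces. So we may compute these groups on the site of smooth schemes with the \'etale topology, and they commute with filtered direct limits in the second variable. On this site $C$ is a sheaf with trivial generic fiber.

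For (ii) we work over $\fo'$. Each $N\in\{\Gm,\iota_*\Gm,\iota_*\Z\}$ has only constant sections on the $\Af^n$ and satisfies $H^1(\Af^1,N)=0$. Hence $\Hom(\Ga,N)$ and $\Ext^1(\Ga,N)$ vanish, and so does $\Ext^1(C,N)$. Since $R^1j_*\Gm=0$ and $R\Hom(C,Rj_*\Gm)=0$, also $\Ext^2(C,j_*\Gm)=0$. The exact sequences
\begin{equation}\label{bouquet}
0\to\Gm\to j_*\Gm\to\iota_*\Z\to0,\qquad 0\to\Res_{B_r(\fo')/\fo'}\Gm\to\Gm^r\to(\iota_*\Gm)^{r-1}\to0
\end{equation}
now give first $\Ext^2(C,\Gm)=0$ and then $\Phi^1(B_r(\fo'))=\Phi^2(B_r(\fo'))=0$.

For (i) we use the exact sequence $0\to\Ga\otimes I\to U_R\to U_{R/I}\to0$, in which $I$ is a finite free $\fo$-module. For $\Phi^1$, the kernel in (i) is generated by the cocycles $1+\epsilon C_n$ with $\epsilon\in I$. These are negligible by Lemma \ref{Fsurj}, which proves (a). The case of a field is the same, with $\Ext^1(\Ga,\Ga)=0$ in characteristic $0$.

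For $\Phi^2$, the kernel in (i) is the image of $\Ext^2(C,\Ga)\otimes I$. Lazard's lemma over $k$ shows that $\Ext^1(\Ga,\Ga)\to\Ext^1(\Ga,\iota_*\Ga)$ is surjective. So the $\fo$-module $\Ext^2(\Ga,\Ga)$ is torsion free. On the other hand, $\Ext^2(C,\Ga)\otimes F=\Ext^2(C,Rj_*\Ga)=0$. Thus $\Ext^2(C,\Ga)\to\Ext^2(\Ga,\Ga)$ vanishes, and the connecting map $\Ext^1(\Ga,\Ga)\to\Ext^2(C,\Ga)$ is surjective. The kernel in (i) therefore lies in the image of $\Phi^1(R)\to\Phi^2(R)$, whose elements are negligible by (a).
\end{proof}

\begin{cor}\label{Ecor}
The following hold on $(\Spec\fo)_\qf$.
\begin{enumerate}
\item For a finite \'etale $F$-group $N$, one has $(j_!N)^D=Rj_*\widehat N=j_*\widehat N$. For a quasi-finite $G$, one has $\cE(G)=0$.
\item If $0\to G\to\widetilde G\to\Ga\to0$ splits after pullback along $\pi$, then $\cE(\widetilde G)\to\cE(G)$ is surjective.
\item For a good isogeny $G\to G'$, the map $\cE(G')\to\cE(G)$ is surjective. If $G\to G'$ is elementary, then every section of the kernel is locally the pushout of the first sequence of \eqref{two} along a character of $\Ga$.
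\end{enumerate}
\end{cor}

\begin{proof}
(a) By adjunction, $R\sHom(j_!N,\Gm)=Rj_*\widehat N$. To see that the higher direct images vanish, we may extend $\fo$ and assume that $\widehat N=\mu_n$. For $i\ge2$, a class in $H^i(R_F,\mu_n)$ is killed by a finite extension of $F$. A class in $H^1(R_F,\mu_n)=R_F^\times/n$ is represented by an element of $R$, and we adjoin its $n$th root. The second claim follows from \S\ref{qfin}.

(b) The obstruction to lifting is a class as in Proposition \ref{extGa}(b).

(c) For an elementary map, both claims follow from \eqref{two}, (b), and Proposition \ref{extGa}(a). The general case follows from (a) and Lemma \ref{factor}.
\end{proof}

It remains to treat models of $\Gm$. For $\lambda=\pi^n$ with $n\ge1$, let $G_\lambda:=\Spec\fo[x,(1+\lambda x)^{-1}]$, with the group law for which $1+\lambda x$ is a character.

\begin{lemma}\label{Glambda}
If $n$ is large, then $\cE(G_\lambda)$ vanishes on $(\Spec\fo)_\qf$.
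\end{lemma}

\begin{proof}
We assume that $p\pi\mid\lambda$ if $\Char F=0$, and that $\pi^{2p^2+1}\mid\lambda$ if $\Char F=p$. Let $R$ be a finite flat $\fo$-algebra. An extension of $G_\lambda$ by $\Gm$ over $R$ splits over $R_F$, because $H^1(R_F,\Z)=0$. The splitting is given by finitely many functions of $x$ whose values at $0$ lie in $R$. They become integral after the substitution $x\mapsto\pi^sx$ with $s$ large, so the extension splits over $G_{\lambda\pi^s}$. It thus suffices to show that the elementary map $G_{\lambda\pi}\to G_\lambda$ induces an injection on $\cE(-)$.

By Corollary \ref{Ecor}(c), we need to split locally the pushout along a character $\chi\in\Gah(R)$. Up to sign, its cocycle is the coboundary of $\gamma:=\chi(x/\pi)\in R_F[x]^\times$. We will find a finite flat cover $R'/R$ and a character $\psi$ of $G_\lambda$ over $R'_F$ such that $\psi/\gamma\in1+xR'[[x]]$. Then $\psi/\gamma$ is a unit on $(G_\lambda)_{R'}$ and trivializes the cocycle.

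Suppose that $\Char F=0$, so that $\chi=\exp(ax)$, and set $\nu:=a/(\pi\lambda)$. Since $\nu$ is nilpotent, $(y+\nu)^{p^s}\in R[y]$ for some $s$. For large $t$, the polynomial $g(y):=\prod_{i=1}^{p^s}(y+\nu-ip^t)$ then also lies in $R[y]$. Set $R':=R[y]/(g)$. The element $c:=y+\nu$ is a locally constant $\Z$-valued function on $\Spec R'_F$, so $\psi:=(1+\lambda x)^c$ is a character. We have
\[
\psi/\gamma=\exp\bigl(y\log(1+\lambda x)\bigr)\cdot\exp\Bigl(a\cdot\frac{\log(1+\lambda x)-\lambda x}{\pi\lambda}\Bigr).
\]
The first factor is integral because $\log(1+\lambda x)\in p\fo[[x]]$. The second one is integral because the fraction lies in $\fo[[x]]$ and all $a^i/i!\in R$.

Suppose that $\Char F=p$. We may assume that $\chi=\exp_p(ax^q)$, with $a^p=0$ and $q$ a power of $p$. Set $\rho:=\pi^q$ and $\mu:=\lambda^q$, so that $\gamma=\exp_p(ax^q/\rho)$. By the assumption on $\lambda$, the monic equation
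\[
w^p=\mu^{p-1}\rho^{-2p^2}b,\qquad\text{where }b:=a/\rho+\rho^{2p}w,
\]
has coefficients in $R$. Let $R'=R[w]$ be the cover that it defines. In $R'_F$ we have $b^p=\mu^{p-1}b$, so we may view $c:=b/\mu$ as a locally constant function with values in $\{0,\dots,p-1\}$. Set
\[
\psi:=(1+\lambda x)^{qc}=\sum_{i<p}b(b-\mu)\cdots(b-(i-1)\mu)\,\frac{x^{qi}}{i!}.
\]
Each factor $b-t\mu$ lies in $a/\rho+\rho^{2p}R'$, so $\psi-\gamma\in\rho^pxR'[x]$. Since $\gamma^{-1}\in\rho^{1-p}R[x]$, we get $\psi/\gamma\in1+xR'[x]$.
\end{proof}

\begin{thm}\label{exact}\hfill
\begin{enumerate}
\item If $G$ is an affine $T$-group, then $\cE(G)$ vanishes on $T_\qf$. Hence $\RG(Y,G^D)=\RG(Y,\widehat G)$ for $Y\in T_\qf$.
\item Let $0\to G'\to G\to G''\to0$ be an exact sequence of $T$-groups with $G'$ affine, or an admissible sequence of $\fo$-groups. For $Y\in T_\qf$, it induces a fiber sequence
\[
\RG(Y,G''^D)\to\RG(Y,G^D)\to\RG(Y,G'^D).
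\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \S\ref{qf}, we may assume that the base is a field or $\fo$, and we may replace it by a finite extension. The claim is stable under extensions of groups. Over a field it thus follows from Lemma \ref{field} and Proposition \ref{extGa}(a). Over $\fo$ we are reduced to quasi-finite groups and to models of $\Ga$ and of $\Gm$. Corollary \ref{Ecor} settles the first two cases, since a model of $\Ga$ has a good isogeny to $\Ga$.

For a model $G$ of $\Gm$, Lemma \ref{smoothen} and Corollary \ref{Ecor}(c) let us assume that $G$ is smooth with connected fibers. The coordinate of $\Gm$ is then a unit on $G$, because its value at the identity is $1$. The resulting map $G\to\Gm$ is either surjective or trivial on special fibers. In the first case it is a good isogeny. In the second case it factors through $G_\pi$, and its composite with a large power of $p$ is a good isogeny to a $G_\lambda$ as in Lemma \ref{Glambda}. In both cases we conclude by Corollary \ref{Ecor}(c).

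(b) The cone of the map from $G''^D$ to the fiber of $G^D\to G'^D$ is a shift of $\Coker(\cE(G)\to\cE(G'))$. This sheaf vanishes on $T_\qf$ by (a) or by Corollary \ref{Ecor}(b).
\end{proof}

\section{Cohomology of the dual of the additive group}\label{s-Ga}

Of the three basic cases in Proposition \ref{devissage}, only $\Ga$ calls for a new computation, which we carry out in Propositions \ref{Ga-p} and \ref{Ga-0}. The sequence \eqref{Wres} relates $\Gah$ to $\Lambda$, and Lemma \ref{line} relates $\Lambda$ to the affine line.

\begin{pp}[Bounds on cohomological dimension]\label{cd}
Suppose that $\Char F=0$, and let $V$ be $\fo$, $\fo^\sh$, or the integral closure $\overline\fo$ of $\fo$ in $\overline F$. Let $Z\subset\Af^1_V$ be the closed fiber, $P$ the Henselization of $\Af^1_V$ along $Z$, and $D:=P-Z$. The scheme $D$ is a limit of affine curves over the fraction field of $V$. Hence $\cd D\le2$ for $V=\fo^\sh$, and $\cd D\le1$ for $V=\overline\fo$.

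The direct image of $\mu_n$ on the \'etale site is a complex with torsion cohomology sheaves in degrees $0$ and $1$. By Gabber's theorem \cite{Gab94}, torsion sheaves have the same cohomology on $P$ and on $Z$. We have $\cd Z\le1$ if $V\ne\fo$, and $\cd_pZ\le1$ in all cases \cite[X, 5.1]{SGA4}. Thus, with $n$ a power of $p$ when $V=\fo$,
\begin{equation}\label{cd-eq}
H^i(P,\mu_n)=0\quad\text{and}\quad H^{i-1}(D,\mu_n)\to H^i_Z(\Af^1_V,\mu_n)\text{ is surjective}\qquad\text{for }i\ge3.
\end{equation}
In the same way, $H^i(Y,\mu_p)=0$ for $i\ge3$ if $Y$ is any affine $\mathbb F_p$-scheme.
\end{pp}

\begin{lemma}\label{line}
For $Y\in T_\qf$ one has $\RG(\Af^1_Y,\Gm)=\RG(Y,\Gm)\oplus\RG(Y,\Lambda)$.
\end{lemma}

\begin{proof}
We need the higher direct images of $\Gm$ along $\Af^1_T\to T$ to vanish on $T_\qf$. We apply Lemma \ref{criterion} to $\Phi(R)=H^i(\Af^1_R,\Gm)$ with $i\ge1$. This functor is insensitive to nilpotents, which gives (i). It vanishes on algebraically closed fields, which settles the case of a field.

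By the second sequence in \eqref{bouquet}, condition (ii) reduces to $H^i(\Af^1_{\overline\fo},\Gm)=0$. This is clear for $i=1$. For $i=2$, the group injects into $\Br(\overline F(x))=0$. For $i\ge3$ it is torsion, since $\Af^1_{\overline\fo}$ is a limit of regular schemes, so it suffices to show that $H^i(\Af^1_{\overline\fo},\mu_\ell)=0$ for every prime $\ell$. For $\ell\ne p$ this is homotopy invariance, and for $\ell=p$ it follows from \S\ref{cd}.
\end{proof}

Below, the module structure on the cohomology of $\Gah$ is the one induced by scaling on $\Ga$.

\begin{prop}\label{Ga-p}
Suppose that $\Char K=p$. Let $R$ be $\cO_v$, $K_v$, or the coordinate ring of an affine open of $S$, and let $t\in R^\times$ be such that $dt$ has no zeros on $\Spec R$. Then $H^i(R,\Gah)=0$ for $i\ne2$, and $H^2(R,\Gah)$ is a free $R$-module on one class $\theta$. This class is compatible with change of $R$ and satisfies
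\begin{equation}\label{schmid}
\inv_v(b\cup a\theta)=\pm\tfrac1p\Tr_{\mathbb F_v/\mathbb F_p}\mathrm{res}_v(ab\,dt/t)\qquad\text{for }a,b\in K_v.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{line}, regularity, and homotopy invariance away from $p$, the group $H^i(R,\Lambda)$ vanishes for $i\le1$ and is $p$-primary torsion for $i\ge2$. By the last sentence of \S\ref{cd}, it is $p$-divisible for $i=2$ and vanishes for $i\ge3$. The same holds for the summand $\Wh$. Since $\sF\sV=p$, the operator $\sF$ is surjective on $H^2(R,\Wh)$. So \eqref{Wres} gives the claimed vanishing and an inclusion $H^2(R,\Gah)\subset\Br(R[x])$. In particular, $H^2(R,\Gah)$ injects into $H^2(L,\Gah)$, where $L$ is the fraction field of $R$.

By Theorem \ref{exact}, the dual $0\to\Gah\to\Gah\to\mu_p\to0$ of the Artin--Schreier sequence is exact on quasi-finite flat schemes. Let $\theta$ be the boundary of the Kummer class of $t$. Then $b\cup a\theta=ab\cup\theta$ is, up to sign, the cyclic algebra $[ab,t)$, and \eqref{schmid} is Schmid's formula \cite[XIV, \S5]{Ser79}.

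Since $[L:L^p]=p$, the $L$-vector space $H^2(L,\Gah)$ is one-dimensional \cite[\S2.7]{Ros23}. By \eqref{schmid}, $\theta$ is a basis. If $a\theta$ comes from $H^2(R,\Gah)$ and $v$ corresponds to a nonzero prime of $R$, then $a\theta$ pairs trivially with $\cO_v$, because $\Br(\cO_v)=0$. By \eqref{schmid}, $a\in\cO_v$. Hence $a\in R$.
\end{proof}

In mixed characteristic we need the following consequence of \cite[Thm.~A(1)]{BN23} and of purity for the Brauer group. Its analogue for proper regular models is due to Saito and Sato \cite{SS14}.

\begin{lemma}[Bright--Newton]\label{BN}
Let $\fo$ be complete of characteristic $0$, and let $Y$ be a smooth affine $\fo$-scheme with geometrically irreducible fibers. If a class in $\Br(Y_F)$ vanishes at every point of $Y(\fo')$ for every $\fo'$, then it comes from $\Br(Y)$. \qed
\end{lemma}

\begin{prop}\label{Ga-0}
Let $\fo$ be complete of characteristic $0$. Then $H^i_\fm(\fo,\Gah)=0$ for $i\ne3$, and the pairing with values in $H^3_\fm(\fo,\Gm)=\Br(F)=\Q/\Z$ gives an isomorphism
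\[
\mathrm{ev}\colon H^3_\fm(\fo,\Gah)\xrightarrow{\ \sim\ }\Hom_{\mathrm{cont}}(\fo,\Q/\Z).
\]
\end{prop}

\begin{proof}
Let $V$ be $\fo$ or $\fo^\sh$. The \'etale sheaves $\mathcal H^q_Z(\Gm)$ are $0,\Z,0$ for $q=0,1,2$, and are torsion for $q\ge3$. With Lemma \ref{line}, this shows that $H^i_\fm(V,\Lambda)$ vanishes for $i\le2$ and is torsion for $i\ge3$. It also shows that $H^1(Z,\Q/\Z)=H^2(Z,\Z)$ injects into $H^3_Z(\Af^1_V,\Gm)$.

\begin{claim}\label{divisible}
The group $H^i_\fm(\fo,\Gah)$ vanishes for $i\ne3$. For $i=3$ it is nonzero, torsion, and divisible.
\end{claim}

\begin{proof}
The groups $H^i_\fm(\fo^\sh,\Gah)$ are $\fo^\sh$-modules with a discrete semilinear Galois action. By Galois descent, such modules are induced from their invariants and have no higher cohomology. So we may work over $V=\fo^\sh$, where $H^3_\fm(V,\Lambda)=H^3_Z(\Af^1_V,\Gm)$.

By \S\ref{cd}, $H^i_Z(\Af^1_V,\mu_n)=0$ for $i\ge4$. Hence $H^i_\fm(V,\Wh)=0$ for $i\ne3$, and $M:=H^3_\fm(V,\Wh)$ is divisible. Since $\sF\sV=p$, the map $\sF\colon M\to M$ is surjective. So \eqref{Wres} gives $\RG_\fm(V,\Gah)=M[\sF][-3]$, where $M[\sF]$ is the kernel of $\sF$.

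Let $\phi$ be the finite flat endomorphism of $P$ given by $x\mapsto x^p$. On $D$, the cokernel of the norm $\phi_*\mu_p\to\mu_p$ is supported at the point $x=0$, whose residue field has cohomological dimension $\le1$. Since $\cd D\le2$, the norm is surjective on $H^2(D,\mu_p)$. By \eqref{cd-eq}, it is then surjective on the quotient $H^3_Z(\Af^1_V,\Gm)[p]$. Thus $\sF$ is surjective on $M[p]$, and the snake lemma shows that $M[\sF]$ is divisible.

Finally, $\phi^*$ is bijective on the nonzero subgroup $H^1(Z,\Z/p)$ of $H^3_Z(\Af^1_V,\Gm)[p]$. Hence the subgroup $\sV(M[p])$ of $M[\sF]$ is nonzero.
\end{proof}

The map $\mathrm{ev}$ is $\fo$-linear and its target is isomorphic to $F/\fo$. By Claim \ref{divisible}, it remains to prove that it is injective. Let $\alpha$ lie in its kernel. Since $H^2_\fm(\fo,\Wh)=0$, evaluation of characters at the coordinate $x$ gives an injection
\[
H^3_\fm(\fo,\Gah)\hookrightarrow H^3_\fm(\fo,\Lambda)\subset H^3_Z(\Af^1_\fo,\Gm).
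\]
Let $\beta$ be the image of $\alpha$. For $a\in\fo'$, the pullback $\beta(a)\in H^3_\fm(\fo',\Gm)=\Br(F')$ is the image of $\alpha$ under the map $\Gah\to\Res_{\fo'/\fo}\Gm$ given by $\chi\mapsto\chi(a)$. On flat $\fo$-algebras we have
\[
N_{\fo'/\fo}(\chi(a))=\chi(\Tr_{\fo'/\fo}a),
\]
as one checks after base change to $\overline F$. The corestriction of $\beta(a)$ is therefore $\mathrm{ev}(\alpha)(\Tr a)=0$. Corestriction is injective on Brauer groups of local fields, so $\beta(a)=0$ for all $\fo'$ and all $a\in\fo'$.

The order of $\beta$ is a power of $p$, and $H^3(P,\Gm)$ has no $p$-torsion by \eqref{cd-eq}. So $\beta$ is the boundary of a class in $\Br(D)$. This class is defined on $Y_F$ for some connected affine \'etale neighborhood $Y$ of $Z$ in $\Af^1_\fo$. We have $Y(\fo')=\fo'$, so $Y$ has geometrically irreducible fibers, and the value of the class at $a$ is $\beta(a)=0$. By Lemma \ref{BN}, the class extends to $Y$. Thus $\beta=0$.
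\end{proof}

\section{Local duality}\label{s-local}

We now combine \S\S\ref{s-dev}--\ref{s-Ga} to prove Theorem \ref{local}, as well as the excision statement needed to globalize it. Proposition \ref{devissage} says nothing about rational cohomology, so we deal with that first.

\begin{lemma}\label{torsion}\hfill
\begin{enumerate}
\item For an $\fo$-group $G$, the group $H^1(\fo,G)$ has finite exponent, and $H^i(\fo,G)=0$ for $i\ge2$.
\item For a group $G$ over $R$, where $R$ is $\fo$ or a field, $H^i(R,G^D)$ is torsion for $i\ge2$.
\item For an $\fo$-group $G$, every $H^i_\fm(\fo,G^D)$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). On finite flat $R$-algebras, the presheaves $\Ext^q_{(-)}(G,\Gm)$ with $q=0,1$ have norm maps along finite flat extensions, and these commute with base change. For a cover of degree $d$, the norms give a null homotopy of multiplication by $d$ on the augmented \v{C}ech complex. Finite flat covers are cofinal, so after tensoring with $\Q$ these presheaves become sheaves without higher cohomology. Thus $\widehat G$ and $\cE(G)$ have torsion higher cohomology, and (b) follows.

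The vanishing in (a) is \cite[Cor.~2.9]{Ces15}. A quasi-finite group is killed by an integer. So for the remaining claims, the standard filtration, Theorem \ref{exact}, and Lemma \ref{smoothen} reduce us to a smooth $G$ with connected fibers. Then $H^1(\fo,G)=0$ by Lang's theorem. On the smooth site, $\Hom(G,\iota_*\Z)=\Ext^1(G,\iota_*\Z)=0$, so the first sequence in \eqref{bouquet} gives $\Ext^q_\fo(G,\Gm)=\Ext^q_F(G,\Gm)$ for $q\le1$. Together with (b), this proves (c).
\end{proof}

\begin{thm}\label{local}
Let $\fo$ be complete and let $G$ be an $\fo$-group. Cup product and the identification $H^3_\fm(\fo,\Gm)=\Q/\Z$ give maps
\[
\RG(\fo,G)\to\RG_\fm(\fo,G^D)^*[-3]\qquad\text{and}\qquad\RG(\fo,G^D)\to\RG_\fm(\fo,G)^*[-3].
\]
The first one is an isomorphism, and the second one has a uniquely divisible cone.
\end{thm}

\begin{proof}
By Theorem \ref{exact}(b), each cone is an additive functor of $G$ that is exact on admissible sequences. We check that it is uniquely divisible in the three cases of Proposition \ref{devissage}.
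\begin{itemize}
\item For finite $G$, this is \cite[III.1.3 and III.7.1]{Mil06}.
\item For $G=j_!N$, both sides of the first map vanish by Corollary \ref{Ecor}(a). The second map is $\RG(F,\widehat N)\to\RG(F,N)^*[-2]$. The groups $H^i(F,N)$ are discrete because $N$ is \'etale, so this map is an isomorphism by Tate--Shatz duality \cite[I.2.3 and III.6.10]{Mil06}.
\item For $G=\Ga$ in characteristic $p$, Proposition \ref{Ga-p} with $t=1+\pi$ identifies both maps with shifts of the residue isomorphism $\fo\cong(F/\fo)^*$. In characteristic $0$, the first map is an isomorphism by Proposition \ref{Ga-0}. Moreover, $\RG(F,\Ga)$ and $\RG(F,\Gah)$ are uniquely divisible, so modulo a prime $\ell$ the supports may be ignored. The second map modulo $\ell$ is thus the transpose of the first one, and the groups involved are finite.
\end{itemize}
So both cones are uniquely divisible for every $G$. By Lemma \ref{torsion}, the cohomology groups on the two sides of the first map are profinite or of finite exponent. Thus $R\Hom(\Q,-)$ kills both sides and hence also the cone, which must therefore vanish.
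\end{proof}

\begin{cor}\label{annihilator}
In Theorem \ref{local}, $H^i_\fm(\fo,G^D)=0$ for $i\ne2,3$. A class $y\in H^{2-i}(F,G^D)$ annihilates the image of $H^i(\fo,G)$ in $H^i(F,G)$ if and only if it comes from $H^{2-i}(\fo,G^D)$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{torsion}(a). Both conditions on $y$ say that its boundary in $H^{3-i}_\fm(\fo,G^D)$ vanishes.
\end{proof}

\begin{prop}\label{excision}
Let $G$ be an $\fo$-group and $\widehat\fo$ the completion of $\fo$. For $M=G$ and for $M=G^D$, the map $\RG_\fm(\fo,M)\to\RG_\fm(\widehat\fo,M)$ is an isomorphism.
\end{prop}

\begin{proof}
We apply Proposition \ref{devissage} to the cone. For $M$ an affine $\fo$-group, the claim is \cite[Lem.~2.6]{DH19}. For $M=(j_!N)^D$, both sides vanish. For $M=\Gah$, the sequence \eqref{Wres} and Lemma \ref{line} reduce the claim modulo $n$ to the isomorphism $\RG_Z(\Af^1_\fo,\mu_n)\cong\RG_Z(\Af^1_{\widehat\fo},\mu_n)$. This is a case of the invariance under completion of cohomology with supports with finite flat coefficients \cite[Thm.~5.4.4]{CS24}. So the cone is uniquely divisible, and we may tensor with $\Q$.

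For $M=G^D$, both sides then vanish by Lemma \ref{torsion}(c). For $M=G$, the higher cohomology of $G$ over $\fo$ and $F$ is torsion, so the left side becomes $(G(F)/G(\fo))_\Q[-1]$, and likewise on the right. The two quotients agree because $G(\widehat\fo)$ is open in $G(\widehat F)$, in which $G(F)$ is dense by Greenberg approximation.
\end{proof}

\section{Artin--Verdier}\label{s-AV}

In this section we prove the global duality, Theorem \ref{AV}. We fix an $X$-group $G$ and spread it out over an open of $S$ that contains $X$. All opens $U\supset X$ below lie in this one.

\begin{pp}[Adelic and compactly supported cohomology]\label{compact}
For $M\in\{G,G^D,\Gm\}$, set
\[
\RG(\Ad,M):=\varinjlim_{U\supset X}\Bigl(\prod_{v\notin U}\RG(K_v,M)\times\prod_{v\in U\cap\Sigma}\RG(\cO_v,M)\Bigr),
\]
with Tate cohomology at the archimedean places. By \cite[Thm.~2.18]{Ces15}, for $M=G$ this is the cohomology of the ring $\Ad$, apart from the archimedean modification in degrees $\le0$. Let $\RG_c(X,M)$ be the fiber of $\RG(X,M)\to\RG(\Ad,M)$. For finite $\Sigma$ this is the compactly supported cohomology of \cite[\S2]{DH19}.

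Let $C(U)$ be the fiber of the map from $\RG(U,M)$ to the term indexed by $U$ above. By \'etale excision and Proposition \ref{excision}, the maps $C(U)\to C(V)$ for $X\subset V\subset U$ are isomorphisms. So $C(U)=\RG_c(X,M)$, and we get a fiber sequence
\begin{equation}\label{shrink}
\RG_c(X,M)\to\RG_c(U,M)\to\prod_{v\in U\cap\Sigma}\RG(\cO_v,M).
\end{equation}
Its maps commute with cup products with classes defined over $U$. By comparing it with the same sequences for the opens $V$ in place of $X$, we find that
\begin{equation}\label{Rlim}
\RG_c(X,M)=R\varprojlim\nolimits_{V\supset X}\RG_c(V,M).
\end{equation}
Class field theory gives traces $H^3_c(U,\Gm)\cong\Q/\Z$ that are compatible with shrinking $U$ and induce $\inv_v$ on $\Br(K_v)$ for $v\notin U$ (see \cite[II.2.6]{Mil06} and \cite{DH19}). Via \eqref{shrink}, they define a trace on $H^3_c(X,\Gm)$ that does not depend on $U$.
\end{pp}

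\begin{thm}\label{AV}
For $(M,N)=(G,G^D)$ and for $(M,N)=(G^D,G)$, the map
\[
\RG_c(X,M)\to\RG(X,N)^*[-3]
\]
given by cup product and the trace has a uniquely divisible cone.
\end{thm}

\begin{proof}
We fix a prime $\ell$ and prove that the map is an isomorphism modulo $\ell$. Suppose first that $\Sigma$ is finite, so that $X=U$ is open in $S$.

\begin{claim}\label{UV}
For a closed point $v\in U$, the assertion holds for $U$ if and only if it holds for $V:=U-\{v\}$.
\end{claim}

\begin{proof}
By \eqref{shrink} and Proposition \ref{excision}, we have the fiber sequences
\[
\RG_c(V,M)\to\RG_c(U,M)\to\RG(\cO_v,M),\qquad \RG_\fm(\cO_v,N)\to\RG(U,N)\to\RG(V,N).
\]
We reduce them modulo $\ell$ and check that the two long exact sequences are adjoint up to sign. The maps between the cohomology of $U$ and of $V$ are adjoint by the compatibility with cup products noted in \S\ref{compact}. The product of a class $x$ with compact support on $U$ and a class supported at $v$ is supported at $v$, where it is computed from $x|_{\cO_v}$. The trace of such a product is, up to sign, its local invariant. Finally, the first connecting map factors through the cohomology of $K_v$. So for $x$ over $\cO_v$ and $y$ over $V$, both $\langle\partial x,y\rangle$ and $\langle x,\partial y\rangle$ equal $\pm\inv_v(x|_{K_v}\cup y|_{K_v})$. We conclude by Theorem \ref{local} and the five lemma.
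\end{proof}

We may therefore shrink $U$ until every graded piece of a standard filtration of $G$ is finite flat, or $\Ga$, or an extension of an abelian scheme by a torus. By Theorem \ref{exact}(b), it suffices to treat these three cases.

For finite flat $G$, the map is an isomorphism by Artin--Mazur--Milne duality \cite[Thm.~1.1]{DH19}. In degrees outside $[0,3]$ one uses \cite[Cor.~4.11]{Ces15} to reduce to Tate duality at the real places.

For an extension of an abelian scheme by a torus, we apply Theorem \ref{exact}(b) and the finite case to $0\to G[\ell]\to G\xrightarrow{\ell}G\to0$. We find that $\ell$ acts invertibly on the cone, as required.

For $\Ga$ with $\ell\ne\Char K$, we shrink $U$ to make $\ell$ invertible, and then both sides vanish modulo $\ell$. For $\ell=\Char K$, we shrink $U$ so that Proposition \ref{Ga-p} applies to $R=\cO(U)$. Both maps then become shifts of the map $(\bigoplus_{v\notin U}K_v)/R\to R^*$ given by the sum of the residues against $dt/t$. This is an isomorphism by Serre duality.

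Now let $\Sigma$ be arbitrary. By the settled case, the inverse system of the groups $H^i_c(U,M/\ell)$ is the dual of the direct system of the groups $H^{2-i}(U,N/\ell)$. Its $\varprojlim^1$ therefore vanishes, and its limit is $H^{2-i}(X,N/\ell)^*$. We conclude by \eqref{Rlim}.
\end{proof}

\section{Poitou--Tate}\label{s-PT}

We keep the setup of \S\ref{s-AV} and derive the two sequences announced in \S\ref{intro-main}.

\begin{thm}\label{PT-n}
For every $X$-group $G$ and every $n\ge1$, the sequence \eqref{star-n} is exact for $(M,N)=(G,G^D)$ and for $(M,N)=(G^D,G)$. If $G$ has finite exponent, for instance if it is finite, then we also have the exact sequence
\[
\cdots\to H^i(X,M)\to H^i(\Ad,M)\to H^{2-i}(X,N)^*\to H^{i+1}(X,M)\to\cdots.
\]
\end{thm}

\begin{proof}
Theorem \ref{AV} gives $H^{i+1}_c(X,M/n)\cong H^{1-i}(X,N/n)^*$, which we substitute into the long exact sequence that defines $H_c$. If $G$ has finite exponent, then an integer kills the cone in Theorem \ref{AV}, so this cone vanishes.
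\end{proof}

To pass to \eqref{star}, we need to control divisible subgroups. By Lemma \ref{field}, there is an exact sequence of $X$-groups
\begin{equation}\label{LH}
0\to L\to G\to H\to0
\end{equation}
with $L$ affine and $H_K$ an abelian variety. We may take $H_K$ to be the largest abelian variety quotient $G_\ab$ of $G_K$. We write $\Sha(G_\ab)$ for its usual Tate--Shafarevich group and set
\[
\Sha^1(G):=\Ker\bigl(H^1(X,G)\to H^1(\Ad,G)\bigr).
\]

\begin{lemma}\label{bounds}
Suppose that $\Sigma\ne\emptyset$.
\begin{enumerate}
\item The groups $H^i_c(X,G)$ and $H^i(X,G^D)$ are torsion for $i\ge2$, and $H^i(X,G^D)^*$ is torsion for $i\le1$.
\item If $G$ is affine, then $H^1(X,G)$ and $H^2_c(X,G)$ have finite exponent.
\item If $\Sha(G_\ab)$ is finite, then $\Sha^1(G)$ has finite exponent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $M=G$ and $M=G^D$, we have the localization sequence
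\begin{equation}\label{loc}
\textstyle\bigoplus_{v\notin\Sigma}H^i_\fm(\cO_v,M)\to H^i(X,M)\to H^i(K,M).
\end{equation}
By Lemma \ref{torsion}, it shows that $H^i(X,M)$ is torsion for $i\ge2$. For $i\ge1$, the group $H^i(\Ad,G)$ is torsion: Lemma \ref{field} reduces this to a finite $G_K$, where it is clear, and to a smooth connected $G_K$, where $H^i(\Ad,G)=\bigoplus_{v\in\Sigma}H^i(K_v,G)$. So $H^i_c(X,G)$ is torsion for $i\ge2$.

For $i\le1$, Corollary \ref{annihilator} and \eqref{loc} embed $H^i(X,G^D)$ into $\Ext^i_K(G,\Gm)$. The latter group has finite exponent if $G_K$ is finite and vanishes for $\Ga$. It is finitely generated for a torus and, by the Mordell--Weil theorem, for an abelian variety. Its dual is therefore torsion for every $G$.

(b) We work modulo the Serre class of groups of finite exponent. A model map $G_1\to G_2$ is an isomorphism away from finitely many $v\in X$ and induces an isomorphism on $\RG(\Ad,-)$. By excision, its cone on $\RG(X,-)$ is the sum of its cones on $\RG(\cO_v,-)$. These have cohomology of finite exponent, by Lemma \ref{torsion}(a) and because $G_1(\cO_v)$ is open in the compact group $G_2(\cO_v)$. Moreover, a homomorphism of generic fibers extends to the closure of its graph. So, modulo our Serre class, $H^1(X,G)$, $H^2_c(X,G)$, and $\Sha^1(G)$ are additive functors of $G_K$, and the first two are half exact.

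The first two vanish on finite groups, and also on $\Ga$ because $X$ is affine. Up to multiplication by an integer, a torus is a retract of a power of $\Res_{K'/K}\Gm$ with $K'/K$ finite separable. It remains to note that, for the normalization $X'$ of $X$ in $K'$, the group $\Pic(X')$ is finite and $H^2_c(X',\Gm)=0$ by the Albert--Brauer--Hasse--Noether theorem.

(c) By (b) and \eqref{LH}, we may assume that $G_K$ is an abelian variety, and then that $G$ is its N\'eron model. In this case $H^1(X,G)\subset H^1(K,G)$. The groups $H^1(\cO_v,G)$ are finite and almost all zero, so a fixed integer multiplies $\Sha^1(G)$ into $\Sha(G_K)$.
\end{proof}

\begin{thm}\label{PT}
Suppose that $\Sigma\ne\emptyset$, and let $G$ be an $X$-group for which $\Sha(G_\ab)$ is finite, for instance an affine $X$-group. There is a canonical exact sequence, functorial in $G$, that agrees with \eqref{star} up to the term $H^0(X,G^D)^*$ and continues as
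\[
H^2(\Ad,G)\to H^0(X,G^D)^*\to H^3(X,G)\to H^3(\Ad,G)\to0.
\]
The maps out of the adelic terms are induced by the sums of the local cup product pairings. If $\Sigma$ contains a finite place, then $H^2(\Ad,G)\to H^0(X,G^D)^*$ is surjective, so \eqref{star} is exact. If $G$ is affine, then $H^i(X,G^D)=H^i(X,\widehat G)$ for all $i$.
\end{thm}

\begin{proof}
The last claim follows from Theorem \ref{exact}(a). We abbreviate
\[
h^i:=H^i(X,G),\qquad a^i:=H^i(\Ad,G),\qquad c^i:=H^i_c(X,G),\qquad d^i:=H^{3-i}(X,G^D)^*.
\]
Let $\varphi^i\colon c^i\to d^i$ be the maps of Theorem \ref{AV}, and let $\Delta$ be the uniquely divisible cone. By Lemma \ref{bounds}(a), $d^i$ is profinite for $i\le1$, whereas $c^i$ and $d^i$ are torsion for $i\ge2$.

\begin{claim}\label{phi}
The map $\varphi^i$ is bijective for $i\ge2$.
\end{claim}

\begin{proof}
For $i\ge2$, the group $H^i(\Delta)$ is torsion, hence zero. It remains to show that $\Ker\varphi^2$, which is the image of $H^1(\Delta)$ and so is divisible, vanishes. If it vanishes for the group $H$ of \eqref{LH}, then for $G$ it lies in the image of $H^2_c(X,L)$, and hence is zero by Lemma \ref{bounds}(b). So we assume that $G_K$ is an abelian variety $A$, with dual $A^t$.

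The group $a^0=\prod_{v\in\Sigma}H^0(K_v,A)$ is compact and maps continuously to $d^1$. The cokernel of this map is therefore $Y^*$, where $Y\subset H^2(X,G^D)$ is the annihilator of $a^0$. Consider the image of a $y\in Y$ in $H^2(K,G^D)=H^1(K,A^t)$. Its localization annihilates $H^0(K_v,A)$ for $v\in\Sigma$, and annihilates $G(\cO_v)$ for $v\notin\Sigma$. The index of $G(\cO_v)$ in $A(K_v)$ is finite and equals $1$ for almost all $v$. By local duality for abelian varieties \cite[I.3.4, I.3.7, and III.7.8]{Mil06}, a fixed integer thus multiplies the image of $Y$ into $\Sha(A^t)$. This group has finite exponent because $A^t$ is isogenous to $A$.

By \eqref{loc} and Theorem \ref{local}, the kernel of $H^2(X,G^D)\to H^2(K,G^D)$ is a quotient of a sum of groups whose duals are the $H^1(\cO_v,G)$. These have finite exponent and almost all vanish. So $Y$ has finite exponent, and hence so does $\Coker\varphi^1$. It follows that $H^1(\Delta)$ is torsion, and therefore zero.
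\end{proof}

Claim \ref{phi} and the long exact sequence of $\RG_c(X,G)\to\RG(X,G)\to\RG(\Ad,G)$ give the exactness from $a^1$ onwards.

For the rest we use the derived completion $C\mapsto R\Hom(\Q/\Z,C)[1]$, which kills $\Delta$. We write $t(-):=\Hom(\Q/\Z,-)$ and $e(-):=\Ext^1(\Q/\Z,-)$. The $i$th cohomology group of the completion of $C$ is an extension of $t(H^{i+1}C)$ by $e(H^iC)$. If $B$ is profinite or of finite exponent, then $t(B)=0$ and $e(B)=B$. By Lemma \ref{bounds}(c), this applies to $\Sha^1(G)$.

Since $\varphi^2$ is bijective, comparing the completions in degree $1$ gives $e(c^1)\cong d^1$. The functor $e$ is right exact and $t(\Sha^1(G))=0$. So the exact sequence $h^0\to a^0\to c^1\to\Sha^1(G)\to0$ yields the exact sequence
\[
e(h^0)\to e(a^0)\to d^1\to\Sha^1(G)\to0 .
\]
This defines the map $d^1\to h^1$ and proves the exactness at $e(a^0)$, $d^1$, and $h^1$.

In degree $0$, the completion of $\RG_c(X,G)$ has the cohomology $d^0$. For a finite place $v$, the torsion subgroup of $G(K_v)$ has finite exponent by Lemma \ref{field}, so $t(h^0)=t(a^0)=0$. Moreover, $2a^{-1}=0$, and $t(h^1)\to t(a^1)$ is injective because $t(\Sha^1(G))=0$. The long exact sequence of the completions therefore gives the exact sequence
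\[
0\to a^{-1}\to d^0\to e(h^0)\to e(a^0).
\]

Next, we identify $e(B)$ with $B^\wedge$ for $B=h^0$ and $B=a^0$. The map $e(B)\to B^\wedge$ is surjective with kernel $\varprojlim^1_nB[n]$. If every $G_K[n]$ is finite, then the groups $B[n]$ are products of finite groups, hence compact, and this kernel vanishes. This covers characteristic $0$. In positive characteristic, Lemma \ref{field} shows that the system $(B[n])_n$ is pro-isomorphic to its analogue for a semiabelian subgroup of $G_K$, so the same conclusion holds.

Finally, let $v\in\Sigma$ be finite. Local duality for affine groups \cite[\S1.2]{Ros23} gives $H^2(K_v,L)\cong\widehat L(K_v)^*$. An abelian variety has no nontrivial characters, so $\widehat G(X)$ injects into $\widehat L(K_v)$. Hence the composite $H^2(K_v,L)\to a^2\to d^3=\widehat G(X)^*$ is surjective.
\end{proof}

\begin{rem}\label{necessary}
Let $G$ be an abelian scheme over $X$, so that $\Sha^1(G)=\Sha(G_K)$. Suppose that some map $H^2(X,G^D)^*\to H^1(X,G)$ makes \eqref{star} exact at its source and its target. Then $\Sha(G_K)$ is the quotient of a profinite group by the continuous image of the compact group $H^0(\Ad,G)$. Being countable, it is finite. So the hypothesis of Theorem \ref{PT} can be removed only by proving the finiteness conjecture for Tate--Shafarevich groups.
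\end{rem}

\begin{eg}
Let $K$ be a number field and $\Sigma$ the set of archimedean places, so that $X=\Spec\cO_K$. For $G=\Ga$, the adelic terms vanish and Theorem \ref{PT} gives
\[
H^3(X,\Gah)^*\cong\cO_K\otimes\widehat\Z .
\]
Thus the first row of \eqref{star}, which has no counterpart in the nine-term sequence, is needed even when $K$ is totally imaginary.

For an example with bad reduction, let $\mathfrak n\subset\cO_K$ be a nonzero ideal, and let $G$ be the smooth model of $\Gm$ whose points in flat algebras are the units congruent to $1$ modulo $\mathfrak n$. Its fibers at the primes dividing $\mathfrak n$ are $\Ga$, and $H^1(X,G)$ is the ray class group $\mathrm{Cl}_{\mathfrak n}(K)$. Theorem \ref{PT} gives the exact sequence
\[
\textstyle G(X)^\wedge\to\bigoplus_{v\text{ real}}\{\pm1\}\to H^2(X,\widehat G)^*\to\mathrm{Cl}_{\mathfrak n}(K)\to0 .
\]
\end{eg}

\end{document}
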